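\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{The Exact Constant in the Lifespan of Classical Solutions to Quasilinear Wave Equations Outside of an Obstacle in Four Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider quasilinear wave equations with data of size $\e$ outside of an obstacle in $\R^4$, where the nonlinearity may depend on the unknown function. For star-shaped obstacles, Zha and Zhou proved that the lifespan satisfies $T_\e\ge\exp(c/\e^2)$ for some small $c>0$. We find the best constant. We prove that $\liminf\e^2\log T_\e\ge\tau_*$, where $\tau_*$ is the existence time of a nonlocal Riccati equation on $S^3$ whose initial value is computed from the radiation field. For the nonlinearity $u^2$ and all nonzero data, $\e^2\log T_\e$ converges to $\tau_*$. For every nonlinearity, the same limit holds for the time during which the generalized energy norm stays of order $\e$. The obstacle need only have an integrable rate of local energy decay, with any finite loss of derivatives, and it may be empty.
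\end{abstract}

\noindent{\bf 2020 MR Subject Classification} 35L05; 35L20; 35L70; 35B44.

\section{Introduction and Main Result}

Let $\K\subset\{|x|<1\}$ be a smooth compact obstacle in $\R^4$, possibly empty, whose exterior $\D=\R^4\setminus\K$ is connected. The subject of this paper is the problem
\begin{equation}\label{P}
\begin{cases}
\Box u=F(u,\partial u,\partial\nabla u),& (t,x)\in\R^+\times\D,\\
u|_{\partial\K}=0,\\
t=0:\ u=\e f,\ u_t=\e g,
\end{cases}
\end{equation}
in the limit $\e\to0^+$. Here $\Box=\partial_t^2-\Delta$, $\partial=(\partial_0,\dots,\partial_4)=(\partial_t,\nabla)$ and $f,g\in C_c^\infty(\overline\D)$. We write $Ju=(u,\partial u,\partial\nabla u)$. The nonlinearity is a smooth real function of the form
\begin{equation}\label{NL}
F(Ju)=F_0(u,\partial u)+\sum_{\alpha+\beta\ge1}\gamma^{\alpha\beta}(u,\partial u)\partial_\alpha\partial_\beta u,\qquad \gamma^{\alpha\beta}=\gamma^{\beta\alpha},
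\end{equation}
with $F(Ju)=O(|Ju|^2)$ near the origin. We denote its quadratic part by $Q$, and the coefficient of $u^2$ in $Q$ by
\[
a=\tfrac12\partial_u^2F(0).
\]
The lifespan $T_\e$ is the maximal time of existence of the smooth solution of \eqref{P}.

We begin with what is known for the Cauchy problem. H\"ormander \cite{H91} obtained $T_\e\ge\exp(c/\e)$, and global existence when $a=0$. Li and Zhou \cite{LZ} raised the bound to
\begin{equation}\label{old}
T_\e\ge\exp(c/\e^2);
\end{equation}
see also Lindblad and Sogge \cite{LS}. For $F=u^2$ and data subject to sign conditions, Takamura and Wakasa \cite{TW} and Zhou and Han \cite{ZH14} showed that $T_\e\le\exp(C/\e^2)$.

Outside of a star-shaped obstacle, the bound $\exp(c/\e)$ is due to Du, Metcalfe, Sogge and Zhou \cite{DMSZ}, and global existence for $a=0$ to Metcalfe and Sogge \cite{MS10} (see \cite{MM} for systems). Zha and Zhou \cite{ZZ} proved \eqref{old} in this setting, and their paper is our starting point. Sobajima and Wakasa \cite{SW} gave an upper bound of the same order for $F=u^2$ outside of a ball. For obstacles with local energy decay faster than $t^{-2}$, Helms and Metcalfe \cite{HM} obtained $\exp(c/\e)$. For semilinear equations, Wang \cite{W} proved \eqref{old} on a class of asymptotically flat space-times.

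These results leave a gap between a small constant $c$ and a large constant $C$ in the exponent. In two and three dimensions such gaps have been studied by means of the radiation field, for nonlinearities which do not depend on $u$. This goes back to John \cite{J} and H\"ormander \cite{H97}; for exterior domains see Katayama and Kubo \cite{KK} and Ding, Hou and Yin \cite{DHY}. Lindblad \cite{L} found the precise asymptotics for $\Box u=u^2$ in these dimensions, where the power $2$ is subcritical. In four dimensions it is the critical Strauss power. We know of no earlier result on the existence or the value of $\lim\e^2\log T_\e$, even for the Cauchy problem with $F=u^2$. In this paper we identify this limit, and we also remove the assumption that $\K$ is star-shaped.

The mechanism is as follows. Put $x=r\omega$ and $q=t-r$. A source near the light cone, with mass $\int F r^3dr=\e^2m(\omega)$ in the direction $\omega$, leaves behind a tail
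\[
\e^2r^{-3/2}(2q)^{-1/2}\Lambda^{-1}m,\qquad \Lambda=(1-\Delta_{S^3})^{1/2}.
\]
Through the term $au^2$, this tail adds the mass $\frac a2\e^4(\Lambda^{-1}m)^2dq/q$. This suggests a Riccati equation for $m$ in the slow variable $s=\e^2\log q$. We justify it by constructing an explicit approximate solution. The error is controlled by the $L^2$ estimates of \cite{ZZ} and Gronwall's inequality. In three dimensions, tails produced by sources near the cone were analyzed by Lindblad and Schlue \cite{LSch}.

In \cite{ZZ}, star-shapedness enters through the KSS estimates for perturbed wave operators. We use instead an $L^1_tL^\infty_x$ estimate for $\Box$ itself, together with the hierarchy of energies of \cite{MS05,HM}. This estimate is a global relative of the boundary term estimates in those papers, and it makes the scaling vector field unnecessary.

The upper bound is proved by the test function method. Homogeneous solutions of the wave equation were used as test functions in \cite{ZH14}, harmonic weights in \cite{ZH11,SW}, and the averaging over cutoffs is taken from Ikeda, Sobajima and Wakasa \cite{ISW}. To reach the exact constant, we adapt the angular profile of the test function to the solution of the Riccati equation just before it blows up.

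We now state the hypotheses. The notation is explained in Section 2. We assume that there are $\kappa>1$ and an integer $\ell\ge1$ such that
\begin{equation}\label{LED}
\|\partial^{\le1}w(t)\|_{L^2(\D\cap\{r\le4\})}\le C\jb t^{-\kappa}\|\partial^{\le\ell}w(0)\|_{L^2(\D)},\qquad t\ge0,
\end{equation}
for all smooth solutions of $\Box w=0$, $w|_{\partial\K}=0$, with Cauchy data supported in $\{r\le4\}$. This holds for $\K=\emptyset$ and for all nontrapping obstacles, in particular for those of \cite{ZZ}; see \cite{R,Me} and the discussion in \cite{HM}. By Poincar\'e's inequality it also follows from the hypothesis of \cite{HM}. We may take $\kappa\le3/2$. We also assume that $(\e f,\e g)$ satisfies the compatibility conditions to infinite order for all small $\e$. This is automatic if $f$ and $g$ vanish near $\partial\K$. Dividing by $\e$ and letting $\e\to0$ shows that $(f,g)$ is compatible for the linear problem.

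Let $u_0$ solve $\Box u_0=0$, $u_0|_{\partial\K}=0$, with data $(f,g)$. By Lemma \ref{rad} below, it has a radiation field
\begin{equation}\label{RF}
\F(q,\omega)=\lim_{r\to\infty}r^{3/2}u_0(r+q,r\omega).
\end{equation}
With $\hat\omega=(1,-\omega)$, put
\[
\J=\big(\F,\ \hat\omega_\alpha\partial_q\F,\ \hat\omega_\alpha\hat\omega_j\partial_q^2\F\big)_{0\le\alpha\le4,\,1\le j\le4},\qquad m_0(\omega)=\int_\R Q(\J(q,\omega))\,dq .
\]
Let $\tau_*\in(0,\infty]$ be the maximal time of existence of the smooth solution $m(s,\omega)$ of
\begin{equation}\label{Ric}
\partial_sm=\frac a2\,(\Lambda^{-1}m)^2\quad\text{on }S^3,\qquad m(0)=m_0 .
\end{equation}
Finally, let $Z$ denote the translations and the spatial rotations, and set
\[
T_\e^A=\sup\{T<T_\e:\ \|Z^{\le4}\partial u(t)\|_{L^2}\le A\e\ \text{ for }0\le t\le T\}.
\]
The number $A_0=\sup_{t\ge0}\|Z^{\le4}\partial u_0(t)\|_{L^2}$ is finite by Lemma \ref{rad}. Our main result is the following.

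\begin{theorem}\label{main}
Assume \eqref{NL}, \eqref{LED} and the compatibility conditions.
\begin{enumerate}
\item[(i)] The lifespan of \eqref{P} satisfies
\[
\liminf_{\e\to0}\e^2\log T_\e\ge\tau_* .
\]
\item[(ii)] Suppose that $(f,g)\ne0$, and that for some $c>0$ we have $F\ge cu^2$ for all values of the arguments. Then $\tau_*<\infty$ and
\[
\lim_{\e\to0}\e^2\log T_\e=\tau_* .
\]
\item[(iii)] For every $F$ and every $A>A_0$,
\[
\lim_{\e\to0}\e^2\log T^A_\e=\tau_* .
\]
\end{enumerate}
\end{theorem}

In the radial case the constant is explicit. Let $\Delta_\D$ be the Dirichlet Laplacian, and write $\|g\|_{\dot H^{-1}}=\|(-\Delta_\D)^{-1/2}g\|_{L^2}$.

\begin{corollary}\label{cor}
Let $F=u^2$ and $(f,g)\ne0$ in Theorem \ref{main}. Then
\[
\lim_{\e\to0}\e^2\log T_\e\le\frac{8\pi^2}{\|f\|_{L^2}^2+\|g\|_{\dot H^{-1}}^2}.
\]
Equality holds if $f,g$ are radial and $\K$ is empty or a ball centered at the origin.
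\end{corollary}

\begin{remark}\rm
Some global condition on $F$ is needed in (ii). The nonlinearity $\sin^2u$ has the same $\tau_*$ as $u^2$, but it is bounded with all its derivatives and the solutions are global. Part (iii) says that $\tau_*$ marks the end of the small amplitude regime in every case.
\end{remark}

\begin{remark}\rm
One may have $\tau_*=\infty$ with $a\neq0$. Take $F=u^2-u_t^2$ in the radial case, with $\|\nabla f\|_{L^2}^2+\|g\|_{L^2}^2\ge\|f\|_{L^2}^2+\|g\|_{\dot H^{-1}}^2$. By \eqref{iso} below, applied to $u_0$ and $\partial_tu_0$, $m_0$ is a nonpositive constant. When $\tau_*=\infty$, the theorem gives $\e^2\log T_\e\to\infty$; we do not claim global existence.
\end{remark}

Section 2 fixes the notation. Sections 3 and 4 contain the linear estimates, in Minkowski space-time and outside of the obstacle. Section 5 treats equation \eqref{Ric} and the approximate solution. The lower bounds in Theorem \ref{main} are proved in Section 6, and the upper bounds in Section 7.

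\section{Some Notations}

We write $r=|x|$, $\omega=x/r$, $q=t-r$, $\jb y=(1+|y|^2)^{1/2}$ and $\D_R=\D\cap\{r\le R\}$. The measure $d\omega$ on $S^3$ has total mass $2\pi^2$. Let
\[
\Omega=(x_i\partial_j-x_j\partial_i)_{1\le i<j\le4},\qquad Z=(\partial,\Omega).
\]
The family $(Z^\mu w)_{|\mu|\le k}$ is denoted by $Z^{\le k}w$, and its norm is the sum of the norms of its members. The symbols $\partial^{\le k}$, $\nabla^{\le k}$, $\Omega^{\le k}$ are used in the same way. Recall that $[Z,\Box]=0$, and that $[Z,\partial]$ is a linear combination of the $\partial_\alpha$.

For functions on $S^3$ put $|y|_k=\|\Lambda^ky\|_{L^2(S^3)}$. This norm is equivalent to $\|\Omega^{\le k}y\|_{L^2(S^3)}$. For $k\ge2$ it controls the maximum, and $|y_1y_2|_k\le C|y_1|_k|y_2|_k$. For a function of $(t,r\omega)$ it is taken at fixed $t$ and $r$.

The norm $L^pL^{p'}$ is that of $L^p([0,T];L^{p'})$, over $\R^4$ or $\D$ according to the context. We set
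\begin{align*}
\|w\|_{X_T}&=\|w\|_{L^\infty L^2}+\sup_{R\ge1}R^{-1/2}\|w\|_{L^2L^2(r\le R)},\\
\|G\|_{Y_T}^2&=\int_0^T\Big(\int_0^\infty r^{-1/2}|G|_0\,r^3dr\Big)^2dt .
\end{align*}
A dyadic decomposition in $r$ gives
\begin{equation}\label{dy}
\|\jb x^{-5/8}w\|_{L^2L^2}+(\log(2+T))^{-1/2}\|\jb x^{-1/2}w\|_{L^2L^2}\le C\|w\|_{X_T}.
\end{equation}

We fix a smooth nondecreasing function $\eta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and we put $\chi=\eta(r-1)$. When no argument is shown, $\eta$ means $\eta(t)$. We fix $R_0\ge2$ such that $f=g=0$ for $r\ge R_0$. Then $u$ and $u_0$ vanish for $r\ge t+R_0$. A function is called \emph{forward} if it is smooth for $t\le T$ and vanishes for $t\le0$ and for large $r$. Constants never depend on $T$ or $\e$.

\section{Some Estimates in Minkowski Space-time $\R^{1+4}$}

\subsection{$L^\infty_tL^2_x$ and Weighted $L^2_{t,x}$ Estimates}

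The first lemma collects known results.

\begin{Lemma}\label{L2}
Let $w,G,H$ be forward functions on $\R^4$. Then
\begin{equation}\label{kss}
\|\partial w\|_{X_T}+\|w\|_{L^2L^2(r\le2)}\le C\|\Box w\|_{L^1L^2}.
\end{equation}
If $\Box w=G+\partial_tH$, then
\begin{equation}\label{zz}
\|w\|_{X_T}\le C\|G\|_{Y_T}+C\|H\|_{L^1L^2}.
\end{equation}
\end{Lemma}

\begin{proof}
Inequality \eqref{kss} is the energy and Morawetz--KSS estimate; see \cite{KSS,MS06}. For $H=0$, Lemma 3.4 of \cite{ZZ} and Step 1 of the proof of Lemma 3.5 there state that
\[
\|w\|_{L^\infty L^2}+\|w\|_{L^2L^2(r\le2)}\le C\|G\|_{Y_T}.
\]
Applying this to $w(Rt,Rx)$ gives \eqref{zz}. The contribution of $H$ is $\partial_tw_1$, where $\Box w_1=H$, and it is bounded by \eqref{kss}.
\end{proof}

\subsection{$L^1_tL^\infty_x$ Estimate}

Put $e(t,x)=\jb{t+|x|}^{-3/2}\jb{t-|x|}^{-3/2}$.

\begin{Lemma}\label{L1}
There is an integer $k_0$ such that every forward function $w$ on $\R^4$ satisfies
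\begin{gather}
|w(t,x)|\le C\int_0^t\!\!\int e(t-t',x-y)\,|\nabla^{\le k_0}\Box w(t',y)|\,dy\,dt',\label{pw}\\
\|w\|_{L^1L^\infty}\le C\|\jb x^{-5/4}Z^{\le k_0+4}\Box w\|_{L^1L^1}.\label{l1}
\end{gather}
\end{Lemma}

\begin{proof}
A free wave in $\R^{1+4}$ with $C_c^\infty$ data is $O(e(t,x))$; see \cite[Section 6.2]{H97}. For data supported in the unit ball, the uniform boundedness principle shows that the constant is bounded by a fixed $C^k$ norm of the data, hence by a fixed $W^{k_0,1}$ norm. A partition of unity in $y$ and Duhamel's principle give \eqref{pw}.

Since $W^{4,1}(S^3)\subset L^\infty(S^3)$, estimate \eqref{l1} follows from \eqref{pw} once we show that
\begin{equation}\label{sph}
\int_0^\infty\jb t^{-3/2}\sup_xS\,dt\le C\jb\rho^{-5/4},\qquad S=\int_{S^3}\jb{t-|x-\rho\theta|}^{-3/2}d\theta .
\end{equation}
As $S$ is bounded, we may assume $\rho\ge1$. Taking $\lambda=|x-\rho\theta|$ as variable, we get
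\begin{equation}\label{dens}
S\le\frac{4\pi}{r\rho}\int_{|r-\rho|}^{r+\rho}\jb{t-\lambda}^{-3/2}\lambda\,d\lambda .
\end{equation}

Let $t\le\rho/2$. If $r\le\rho/4$, then $\lambda-t\ge\rho/4$ and $S\le C\rho^{-3/2}$. If $r\ge\rho/4$, we use $\lambda\le t+|t-\lambda|$ in \eqref{dens} and find
\[
S\le C(t+r^{1/2})/(r\rho)\le C(t\rho^{-2}+\rho^{-3/2}).
\]
So these times contribute at most $C\rho^{-3/2}$ to \eqref{sph}.

Let $t\ge\rho/2$. If $r\le|t-\rho|/2$, then $S\le C\jb{t-\rho}^{-3/2}$. Otherwise \eqref{dens} gives
\[
S\le C\min(1,r^{-1}+\rho^{-1})\le C(\jb{t-\rho}^{-1}+\rho^{-1}).
\]
These times contribute at most $C\rho^{-3/2}\log(2+\rho)$. This proves \eqref{sph}.
\end{proof}

\section{Some Estimates Outside of the Obstacle}

\subsection{Energy Estimates}

The following facts are standard and do not depend on the shape of $\K$; see \cite{MS05} and \cite[Section 2]{HM}. The first comes from the multiplier $\partial_tw$, and the second is elliptic regularity.

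\begin{Lemma}
Let $w$ be smooth on $[0,T]\times\overline\D$ and vanish for large $r$. Let $\Box_\gamma=\Box-\sum\gamma^{\alpha\beta}\partial_\alpha\partial_\beta$, where $\gamma$ is symmetric and uniformly small. Then
\begin{align}\label{en}
\|\partial w\|_{L^\infty L^2}^2\le{}&C\|\partial w(0)\|_{L^2}^2+C\int_0^T\!\!\int_\D\big(|\Box_\gamma w||\partial w|+|\partial\gamma||\partial w|^2\big)dx\,dt\nonumber\\
&+C\int_0^T\!\!\int_{\partial\K}|\partial_tw||\partial w|\,dS\,dt .
\end{align}
If $w|_{\partial\K}=0$, then at each time
\begin{equation}\label{ell}
\|\partial^{\le k}\partial w\|_{L^2}\le C\sum_{j\le k}\|\partial\partial_t^jw\|_{L^2}+C\|\partial^{\le k-1}\Box w\|_{L^2}.
\end{equation}
\end{Lemma}

\subsection{Local $L^2_{t,x}$ and Global $L^1_tL^\infty_x$ Estimates}

\begin{Lemma}\label{loc}
Let $w$ be a forward function on $\overline\D$ with $w|_{\partial\K}=0$. If $G=\Box w$ is supported in $\{r\le2\}$, then for every $k$
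\[
\|\partial^{\le k}w(t)\|_{L^2(\D_2)}\le C\int_0^t\jb{t-t'}^{-\kappa}\|\partial^{\le k+\ell}G(t')\|_{L^2}\,dt' .
\]
\end{Lemma}

\begin{proof}
We cut the source into unit time intervals, as in \cite{SS}. By a smooth partition of unity write $G=\sum_jG_j$, with $G_j$ supported in $|t-j|<1$. Let $w_j$ be the forward Dirichlet solution with source $G_j$. For $j-1\le t\le j+1$, the energy estimate for the time derivatives, \eqref{ell} and integration in time give
\[
\|\partial^{\le k+\ell}w_j(t)\|_{L^2}\le C\int_{j-1}^t\|\partial^{\le k+\ell}G_j(t')\|_{L^2}dt' .
\]
For $t\ge j+1$, $w_j$ is a smooth homogeneous solution, and its data at $t=j+1$ are supported in $\{r\le4\}$. We apply \eqref{LED} to its time derivatives and use local elliptic regularity. This yields
\[
\|\partial^{\le k}w_j(t)\|_{L^2(\D_2)}\le C\jb{t-j}^{-\kappa}\|\partial^{\le k+\ell}w_j(j+1)\|_{L^2}.
\]
Summation over $j$ completes the proof.
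\end{proof}

\begin{Lemma}\label{ext}
There is an integer $d\ge3$, depending only on $\ell$, such that for every $k$ and every forward function $w$ on $\overline\D$ with $w|_{\partial\K}=0$,
\begin{align}
\|\partial^{\le k}w\|_{L^2L^2(\D_2)}&\le C\|\partial^{\le k+d}\Box w\|_{L^1L^2},\label{E1}\\
\|Z^{\le k}w\|_{L^1L^\infty}&\le C\|\jb x^{-5/4}Z^{\le k+d}\Box w\|_{L^1L^1}.\label{E2}
\end{align}
\end{Lemma}

\begin{proof}
Let $G=\Box w$, and let $w_1$ be the forward solution of $\Box w_1=\chi G$ on $\R^4$. Then
\begin{equation}\label{split}
\Box(w-\chi w_1)=(1-\chi^2)G+[\Delta,\chi]w_1
\end{equation}
is supported in $\{r\le2\}$. By Lemma \ref{loc} and Young's inequality, for $p=1,2$,
\[
\|\partial^{\le k}w\|_{L^pL^2(\D_2)}\le C\|\partial^{\le k+\ell}G\|_{L^1L^2(\D_2)}+C\|\partial^{\le k+\ell+1}w_1\|_{L^pL^2(r\le2)}.
\]
For $p=2$ we apply \eqref{kss} to the derivatives of $w_1$ and obtain \eqref{E1}. For $p=1$ we apply \eqref{l1} to them and use Sobolev's embedding on $\D_2$. This gives \eqref{E2} with the left-hand norm restricted to $\D_2$. Finally we apply \eqref{l1} to $Z^\mu(\chi w)$. Since $\Box(\chi w)=\chi G-[\Delta,\chi]w$, the local bound controls the commutator, and \eqref{E2} follows after $d$ is increased.
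\end{proof}

\subsection{Decay Estimate and Radiation Field}

\begin{Lemma}\label{rad}
For every $k$,
\begin{equation}\label{u0}
|Z^{\le k}u_0|\le C\jb r^{-3/2}\jb q^{-\kappa},\qquad\text{and hence}\qquad\|Z^{\le k}u_0\|_{X_T}\le C .
\end{equation}
The limit \eqref{RF} exists, is smooth, and vanishes for $q\le-R_0$. For $t\ge0$ and $r\ge1$,
\begin{equation}\label{u0J}
|\J(q)|_k\le C\jb q^{-\kappa},\qquad|r^{3/2}Ju_0-\J(q)|_k\le Cr^{-1}.
\end{equation}
Moreover,
\begin{equation}\label{iso}
\int_{S^3}\int_\R\F^2\,dq\,d\omega=\tfrac12\big(\|f\|_{L^2}^2+\|g\|_{\dot H^{-1}}^2\big).
\end{equation}
\end{Lemma}

\begin{proof}
Use \eqref{split} with $w=\eta u_0$. Then $G$ has compact support, and by \eqref{pw} all derivatives of $w_1$ are $O(\jb t^{-3})$ for $r\le2$. By Lemma \ref{loc}, $u_0$ and its derivatives are $O(\jb t^{-\kappa})$ on $\D_2$. Thus $\Box Z^\mu(\eta\chi u_0)$ is supported in $\{r\le R_0+1\}$ and is $O(\jb t^{-\kappa})$ with all derivatives. By \eqref{pw},
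\[
|Z^\mu(\eta\chi u_0)|\le C\jb r^{-3/2}\int_\R\jb{t'}^{-\kappa}\jb{q-t'}^{-3/2}dt'\le C\jb r^{-3/2}\jb q^{-\kappa}.
\]
This proves \eqref{u0}.

Let $y$ be obtained from $u_0$ by applying any product of the fields $Z$, and put $\psi=r^{3/2}y$. Then
\[
(\partial_t-\partial_r)(\partial_t+\partial_r)\psi=r^{-2}(\Delta_{S^3}-\tfrac34)\psi=O(r^{-2}\jb q^{-\kappa}).
\]
For $r\ge R_0$ we integrate along $t+r=\text{const}$ from $t=0$, where the data vanish. Since $\kappa>1$, we get $(\partial_t+\partial_r)\psi=O(r^{-2})$. So $\psi$ has a limit $\F[y](q,\omega)$ along outgoing rays, and $|\psi-\F[y]|\le C/r$ for $r\ge1$. The convergence is uniform, and $\partial_j=\omega_j\partial_r+O(r^{-1})\Omega$. Hence
\[
\F[\Omega y]=\Omega\F[y],\qquad\F[\partial_\alpha y]=\hat\omega_\alpha\partial_q\F[y].
\]
This gives the smoothness of $\F$ and \eqref{u0J}.

By \eqref{u0} and \eqref{u0J}, $\|u_0(t)\|_{L^2}^2$ tends to the left side of \eqref{iso}. The norm $\|g\|_{\dot H^{-1}}$ is finite by Hardy's inequality, and $0$ is not an eigenvalue of $\Delta_\D$. So the spectral theorem shows that the mean of $\|u_0(t)\|_{L^2}^2$ over $[0,T]$ tends to the right side of \eqref{iso}.
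\end{proof}

\section{The Riccati Equation and the Approximate Solution}

\subsection{The Riccati Equation on $S^3$}

The operator $\Lambda$ equals $l+1$ on spherical harmonics of degree $l$. In particular $\Lambda\ge1$ and $\Lambda1=1$. The generating function of the zonal harmonics gives
\begin{equation}\label{ker}
\Lambda^{-1}y(\omega)=\frac1{2\pi^2}\int_{S^3}\frac{y(\omega')}{|\omega-\omega'|^2}\,d\omega' .
\end{equation}
From now on $m$ is the solution of \eqref{Ric} and $\phi=\Lambda^{-1}m$. In this subsection all norms and integrals are over $S^3$.

\begin{Lemma}\label{ode}
Equation \eqref{Ric} has a unique maximal smooth solution. If $\tau_*<\infty$, then $\|m(s)\|_{L^{3/2}}$ is unbounded on $[0,\tau_*)$. Furthermore,
\begin{equation}\label{taub}
\tau_*\ge\frac{2(2\pi^2)^{2/3}}{|a|\,\|m_0\|_{L^{3/2}}},\qquad\text{and}\qquad\tau_*\le\frac{4\pi^2}{a\int m_0}\quad\text{if }a\int m_0>0 .
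\end{equation}
\end{Lemma}

\begin{proof}
For $k\ge2$, \eqref{Ric} is an ordinary differential equation in $H^k(S^3)$. Since $|\phi^2|_k\le C\|m\|_{L^\infty}|m|_k$, the solution stays smooth as long as it stays bounded. Splitting \eqref{ker} at $|\omega-\omega'|=\delta$ gives $|\phi|\le C\delta\|m\|_{L^\infty}+C\delta^{-1}\|m\|_{L^{3/2}}$ for all $\delta>0$. Hence
\[
\|\phi\|_{L^\infty}^2\le C\|m\|_{L^\infty}\|m\|_{L^{3/2}}.
\]
By Gronwall's inequality, $m$ is bounded on any finite interval on which $\|m\|_{L^{3/2}}$ is bounded.

Constants are extremal in the Hardy--Littlewood--Sobolev inequality on the sphere (Lieb \cite{Lieb}). Therefore $\|\phi\|_{L^3}\le(2\pi^2)^{-1/3}\|m\|_{L^{3/2}}$, and
\[
\|\partial_sm\|_{L^{3/2}}\le\tfrac{|a|}2(2\pi^2)^{-2/3}\|m\|_{L^{3/2}}^2 .
\]
This gives the first bound in \eqref{taub}. For the second, note that $\int\phi=\int m$. By the Cauchy--Schwarz inequality, $y=a\int m$ satisfies $y'\ge y^2/(4\pi^2)$.
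\end{proof}

The next lemma supplies the angular profile of the test function in Section 7. The normalization of $h$ is of the kind used by Baras and Pierre \cite{BP}.

\begin{Lemma}\label{prof}
Let $a>0$ and $\tau_*<\infty$. There are numbers $s_0<\tau_*$, arbitrarily close to $\tau_*$, for each of which there is a smooth function $h>0$ on $S^3$ with
\begin{equation}\label{h}
\int\frac{(\Lambda h)^2}h=1,\qquad\int h\le1,\qquad\int(m(s_0)-m_0)h\ge\frac1{2a(\tau_*-s_0)}.
\end{equation}
\end{Lemma}

\begin{proof}
Put $E(s)=\int\phi\Lambda\phi>0$. By Sobolev's inequality,
\[
\|\partial_sm\|_{L^{3/2}}=\tfrac a2\|\phi\|_{L^3}^2\le CE,\qquad E'=a\int\phi^3\le CE^{3/2}.
\]
The first bound and Lemma \ref{ode} show that $E$ is unbounded. The second then gives $E(s)\ge C^{-1}(\tau_*-s)^{-2}$. Hence $E'(s_0)/E(s_0)\ge(\tau_*-s_0)^{-1}$ for some $s_0$ arbitrarily close to $\tau_*$, since otherwise $E=O((\tau_*-s)^{-1})$.

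By \eqref{ker}, $\phi$ is nondecreasing in $s$. So $\psi=\phi(s_0)+C_0\ge1$, where $C_0=1+\|\phi(0)\|_{L^\infty}$. The operator $\psi^{1/2}\Lambda^{-1}\psi^{1/2}$ is compact and self-adjoint on $L^2$, and its kernel is positive. Its largest eigenvalue $\lambda$ therefore has an eigenfunction $y_0\ge0$, and
\[
\lambda=\sup_{y\ne0}\frac{\int\psi y^2}{\int y\Lambda y}\ge\frac{\int\phi(s_0)^3}{E(s_0)}\ge\frac1{a(\tau_*-s_0)}.
\]
The function $h=\Lambda^{-1}(\psi^{1/2}y_0)$ is positive and solves $\lambda\Lambda h=\psi h$, so it is smooth. We multiply it by a constant to obtain the first relation in \eqref{h}. Then $\int h=\int\Lambda h\le(\int h)^{1/2}$, which is the second. Finally,
\[
\int(m(s_0)+C_0)h=\int\psi\Lambda h=\lambda\int\frac{(\Lambda h)^2}h=\lambda .
\]
Thus $\int(m(s_0)-m_0)h\ge\lambda-C_0-\|m_0\|_{L^\infty}$. This is at least $\lambda/2$ when $s_0$ is close to $\tau_*$.
\end{proof}

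\subsection{Construction of the Tail}

Fix $\tau\in(0,\tau_*)$ and put $\bar T=e^{\tau/\e^2}-1$. In the rest of this section $0\le t\le T\le\bar T$, and constants may depend on $\tau$. Define
\[
p(\sigma)=\eta(\sigma)\,\phi\big(\e^2\log(1+\sigma)\big)\quad(0\le\sigma\le\bar T),\qquad p(\sigma)=0\quad(\sigma\le0).
\]
This function takes values in $C^\infty(S^3)$. For every $k$,
\begin{equation}\label{p}
|p'(\sigma)|_k\le C\big(\mathbf 1_{[0,1]}(\sigma)+\e^2\jb\sigma^{-1}\big),\qquad\int_0^{\bar T}|p'|_k\,d\sigma\le C,\qquad|p''(\sigma)|_k\le C\jb\sigma^{-2}.
\end{equation}
For $r>0$ we set
\begin{equation}\label{v}
v(t,r\,\cdot)=\frac{\e^2}r\int_0^\infty e^{-\beta\Lambda}p'(t-r\cosh\beta)\,d\beta .
\end{equation}
This function is smooth and vanishes for $q\le0$.

\begin{Lemma}\label{tail}
We have $\Box v=\e^2r^{-3}\Lambda p'(q)$. For every $k$ and $1\le r\le t$,
\begin{gather}
r^{3/2}|v|_k\le C\e^2\jb q^{-1/2},\label{v1}\\
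\Big|r^{3/2}v-\frac{\e^2p(q)}{\sqrt{2(1+q)}}\Big|_k\le C\e^2\big(\jb q^{-3/2}+\e^2\jb q^{-1/2}+t^{-1/2}\big),\label{v2}\\
|v|_k+|\partial_rv|_k\le C\e^2\jb t^{-1}\qquad\text{if }r\le2.\label{v3}
\end{gather}
Moreover,
\begin{equation}\label{v4}
\|\mathbf 1_{\{r\ge1\}}\Omega^{\le k}v\|_{X_T}\le C\e .
\end{equation}
\end{Lemma}

\begin{proof}
Step 1. (The equation) In polar coordinates,
\begin{equation}\label{polar}
r\,\Box(r^{-1}y)=(\partial_t^2-\partial_r^2-r^{-1}\partial_r+r^{-2}\Lambda^2)y .
\end{equation}
The function $K=p'(t-r\cosh\beta)$ satisfies $(\partial_t^2-\partial_r^2-r^{-1}\partial_r)K=-r^{-2}\partial_\beta^2K$. Also,
\[
e^{-\beta\Lambda}(\Lambda^2-\partial_\beta^2)K=-\partial_\beta\big[e^{-\beta\Lambda}(\partial_\beta K+\Lambda K)\big].
\]
We integrate in $\beta$. Since $\partial_\beta K=0$ at $\beta=0$ and $K=0$ for large $\beta$, the formula for $\Box v$ follows.

Step 2. (Size and asymptotics) The substitution $\sigma=t-r\cosh\beta$ gives
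\[
\cosh\beta=1+\frac{q-\sigma}r,\qquad|d\beta|=\frac{d\sigma}{\sqrt{(q-\sigma)(2r+q-\sigma)}},
\]
and therefore
\begin{equation}\label{vs}
r^{3/2}v=\e^2\int_0^q\frac{e^{-\beta\Lambda}}{\cosh(\beta/2)}\,\frac{p'(\sigma)}{\sqrt{2(q-\sigma)}}\,d\sigma .
\end{equation}
Splitting the integral at $\sigma=q/2$ and using \eqref{p}, we get \eqref{v1}. Since $\e^4\int_0^{\bar T}\jb q^{-1}dq\le C\e^2$, \eqref{v4} follows.

If $q\le2$ or $r\le t/2$, then \eqref{v2} follows from \eqref{v1}. Let $q\ge2$ and $r\ge t/2$. By the spectral theorem,
\[
\Big|\frac{e^{-\beta\Lambda}y}{\cosh(\beta/2)}-y\Big|_k\le C\beta|y|_{k+1},\qquad\text{and}\qquad\beta\le\sqrt{2(q-\sigma)/r}.
\]
So replacing the first factor in \eqref{vs} by the identity causes an error $O(\e^2t^{-1/2})$. Next,
\[
0\le(q-\sigma)^{-1/2}-q^{-1/2}\le\sigma q^{-1}(q-\sigma)^{-1/2}.
\]
By \eqref{p}, replacing $q-\sigma$ by $q$ causes an error $O(\e^2q^{-3/2}+\e^4q^{-1/2})$. What remains is $\e^2p(q)(2q)^{-1/2}$, and \eqref{v2} follows.

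Step 3. (Bounded $r$) Let $1\le r\le2$. Since $e^{-\beta\Lambda}$ has norm $e^{-\beta}\le1/\cosh\beta$, formula \eqref{v} gives
\begin{align*}
|v|_k+|\partial_rv|_k&\le C\e^2\int_0^\infty\big(e^{-\beta}|p'|_k+|p''|_k\big)(t-r\cosh\beta)\,d\beta\\
&\le C\e^2\int_0^q\Big(\frac1{\jb\sigma\jb{q-\sigma}}+\frac1{\jb\sigma^2}\Big)\frac{d\sigma}{\sqrt{(q-\sigma)\jb{q-\sigma}}}\le C\e^2\jb q^{-1}.
\end{align*}
This is \eqref{v3}.
\end{proof}

\subsection{Estimate of the Residual}

For $r\ge1$ we shall approximate $Ju$ by
\[
P=\e Ju_0+(v,0,0).
\]

\begin{Lemma}\label{res}
There are forward functions $G,H$ on $\R^4$ such that $\eta\chi Q(P)-\Box(\chi v)=G+\partial_tH$ and, for every $k$,
\[
\|\Omega^{\le k}G\|_{Y_T}+\|\Omega^{\le k}H\|_{L^1L^2}\le C\e^2 .
\]
\end{Lemma}

\begin{proof}
Let $k\ge2$ and $r\ge1$. All $O$-terms below refer to the norm $|\cdot|_k$. By \eqref{u0}, \eqref{u0J} and \eqref{v1},
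\begin{equation}\label{r1}
r^3Q(P)=\e^2Q(\J(q))+ar^3v^2+O\big(\e^2r^{-1}\jb q^{-\kappa}+\e^3\jb q^{-3/2}\big).
\end{equation}
For $q\ge0$ put $s=\e^2\log(1+q)$. Lemma \ref{tail} and equation \eqref{Ric} give
\begin{align*}
r^3\Box v&=\e^2\eta'(q)m(s)+\e^4\eta(q)\frac{a\,\phi(s)^2}{2(1+q)}\\
&=\e^2\eta'(q)m_0+\e^4\frac{a\,p(q)^2}{2(1+q)}+O\big(\e^4\mathbf 1_{[0,1]}(q)\big).
\end{align*}
Comparing with \eqref{v1} and \eqref{v2}, we obtain for $q\ge0$
\begin{equation}\label{r2}
r^3(av^2-\Box v)=-\e^2\eta'(q)m_0+O\big(\e^4\jb q^{-2}+\e^6\jb q^{-1}+\e^4t^{-1/2}\jb q^{-1/2}\big).
\end{equation}
For $q\le0$ the left side and $\eta'(q)$ vanish. Define
\[
\Pi(q)=\int_{-\infty}^qQ(\J(\sigma))\,d\sigma-\eta(q)m_0 .
\]
Then $\Pi=0$ for $q\le-R_0$. By the definition of $m_0$, $\Pi=O(\jb q^{1-2\kappa})$. We can write
\[
Q(P)-\Box v=\e^2r^{-3}\Pi'(q)+\mathcal R,
\]
where $r^3\mathcal R$ is the sum of the $O$-terms in \eqref{r1} and \eqref{r2}. Using $\e^2\log(2+t)\le C$, we find
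\[
\int_1^\infty r^{-1/2}|\mathcal R|_k\,r^3dr\le C\e^2\jb t^{-\kappa}+C\e^3\jb t^{-1/2}.
\]
The norm of the right side in $L^2(0,\bar T)$ is at most $C\e^2$.

Now take
\[
H=\e^2\eta\chi r^{-3}\Pi(q),\qquad G=\eta\chi\mathcal R-\e^2\eta'(t)\chi r^{-3}\Pi(q)+[\Delta,\chi]v .
\]
The required identity holds because $v=0$ when $t\le1\le r$. The second term of $G$ is $\e^2$ times a fixed smooth function with compact support, and the third is controlled by \eqref{v3}. Finally,
\[
\|\Omega^{\le k}H(t)\|_{L^2}\le C\e^2\Big(\int_1^\infty r^{-3}\jb{t-r}^{2-4\kappa}dr\Big)^{1/2}\le C\e^2\big(\jb t^{-3/2}+\jb t^{1-2\kappa}\big).
\]
This is integrable in $t$, since $\kappa>1$.
\end{proof}

\section{Lower Bound of the Lifespan}

We use the standard local theory for \eqref{P}; see \cite{KSS2}. For small $\e$ there is a unique smooth solution on $[0,2]$, and it can be continued as long as a Sobolev norm of sufficiently high fixed order stays small. Put $z=u-\e u_0$. For each fixed $k$ and small $\e$,
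\begin{equation}\label{short}
\|\partial^{\le k}u(t)\|_{L^2}\le C\e,\qquad\|\partial^{\le k}z(t)\|_{L^2}\le C\e^2,\qquad0\le t\le2 .
\end{equation}
The second bound follows from the first and the linear estimates, because $\Box z=F(Ju)$ and $z$ has zero Cauchy data.

Let $d$ be as in Lemma \ref{ext}, and put
\[
N_0=2d+16,\qquad N_1=N_0+d+2,\qquad N_2=N_1+d+5 .
\]
We may increase $d$ so that the order $N_2$ suffices for continuation. For $1\le T<T_\e$ define
\begin{align*}
M(T)&=\|\partial^{\le N_2}u\|_{L^\infty L^2}+\|Z^{\le N_1}\partial^{\le2}u\|_{L^\infty L^2}+\|Z^{\le N_1}u\|_{X_T},\\
L(T)&=\|Z^{\le N_0}u\|_{L^1L^\infty}+\|Z^{\le N_0}u\|_{L^\infty L^\infty},\\
b(t)&=\|\jb x^{-1/2}Z^{\le N_0}u(t)\|_{L^2}.
\end{align*}

\subsection{A Priori Estimates}

In the next lemma $B$ is allowed to be large. This is what lets us pass beyond a small constant in \eqref{old}.

\begin{Lemma}\label{apr}
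For every $B>0$ there are $\e_B,C_B>0$ with the following property. If $\e\le\e_B$, $1\le T<T_\e$ and $\|b\|_{L^2(0,T)}\le B$, then
\begin{gather}
M(T)+L(T)\le C_B\e,\label{a1}\\
\|\partial^{\le N_1+3}z\|_{L^2L^2(\D_2)}+\|Z^{\le N_1+1}((1-\eta\chi)z)\|_{X_T}+\|Z^{\le N_1}\partial z\|_{X_T}\le C_B\e^2.\label{a2}
\end{gather}
\end{Lemma}

\begin{proof}
By \eqref{short}, $L(1)\le C\e$. By continuity in $T$, it is enough to prove \eqref{a1} under the additional assumption $L(T)\le\e^{1/2}$. Write $M=M(T)$, $L=L(T)$, $F=F(Ju)$ and $\gamma=\gamma(u,\partial u)$. Since $N_2/2+2\le N_0-2$, the chain rule gives
\begin{align}
|\partial^{\le N_2-2}F|+\sum_{j\le N_2-1}|\Box_\gamma\partial_t^ju|&\le C|Z^{\le N_0-2}u|\,|\partial^{\le N_2}u|,\label{c1}\\
|Z^{\le N_1}F|+\sum_{|\mu|\le N_1,\,|\nu|\le1}|\Box_\gamma Z^\mu\partial^\nu u|&\le C|Z^{\le N_0-2}u|\,|Z^{\le N_1}\partial^{\le2}u|.\label{c2}
\end{align}
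Also $\|\partial\gamma\|_{L^1L^\infty}\le CL$.

Step 1. (Translations) Apply \eqref{en} to $\partial_t^ju$ for $j\le N_2-1$. The boundary term vanishes. With \eqref{c1} and \eqref{ell} we get
\begin{equation}\label{s1}
\|\partial^{\le N_2-1}\partial u\|_{L^\infty L^2}^2\le C\e^2+CLM^2 .
\end{equation}

Step 2. (Local norms) Apply \eqref{E1} to $\eta u$. As $N_1+3+d=N_2-2$, \eqref{short} and \eqref{c1} give
\begin{equation}\label{s2}
\|\partial^{\le N_1+3}u\|_{L^2L^2(\D_2)}\le C\e+CLM .
\end{equation}
By Sobolev's embedding in $t$ and \eqref{short}, the same bound holds for $\|Z^{\le N_1+1}((1-\eta\chi)u)\|_{X_T}$.

Step 3. (Rotations) Apply \eqref{en} to $Z^\mu\partial^\nu u$ for $|\mu|\le N_1$ and $|\nu|\le1$. The trace theorem and \eqref{s2} control the boundary term. By \eqref{c2},
\begin{equation}\label{s3}
\|\partial Z^{\le N_1}\partial^{\le1}u\|_{L^\infty L^2}^2\le C\e^2+CLM^2 .
\end{equation}

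Step 4. (The function itself) On $\R^4$ we have $\Box(\eta\chi u)=\eta\chi F+[\Box,\eta\chi]u$. The commutator is supported in $\{1\le r\le R_0+1\}$. By \eqref{short} and \eqref{s2},
\[
\|Z^{\le N_1}[\Box,\eta\chi]u\|_{Y_T}\le C\e+CLM.
\]
By \eqref{c2}, the embedding $H^2(S^3)\subset L^\infty(S^3)$ and the Cauchy--Schwarz inequality in $r$,
\[
\int_0^\infty r^{-1/2}|Z^{\le N_1}(\eta\chi F)|_0\,r^3dr\le Cb(t)\|Z^{\le N_1}\partial^{\le2}u(t)\|_{L^2}.
\]
Let $y(t)=\|Z^{\le N_1}u\|_{X_t}^2+\sup_{t'\le t}\|Z^{\le N_1}\partial^{\le2}u(t')\|_{L^2}^2$. Estimate \eqref{zz}, Step 2 and \eqref{s3} give
\[
y(t)\le C\e^2+CLM^2+C\int_0^tb(t')^2y(t')\,dt',\qquad t\le T .
\]
By Gronwall's inequality and \eqref{s1}, $M^2\le Ce^{CB^2}(\e^2+LM^2)$. Since $L\le\e^{1/2}$, we conclude that $M\le C_B\e$ for small $\e$.

Step 5. (The $L^1_tL^\infty_x$ norm) Apply \eqref{E2} to $\eta u$. We have $|Z^{\le N_0+d}F|\le C|Z^{\le N_1}u|^2$. So by \eqref{dy},
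\[
\|Z^{\le N_0}u\|_{L^1L^\infty}\le C\e+C\|\jb x^{-5/8}Z^{\le N_1}u\|_{L^2L^2}^2\le C\e+CM^2 .
\]
By Sobolev's embedding, $\|Z^{\le N_0}u\|_{L^\infty L^\infty}\le CM$. Thus $L\le C_B\e<\e^{1/2}$ for small $\e$, and \eqref{a1} is proved.

Step 6. (Comparison with the linear solution) By \eqref{a1}, \eqref{c1} and \eqref{c2},
\[
\|\partial^{\le N_2-2}F\|_{L^1L^2}+\|Z^{\le N_1}F\|_{L^1L^2}\le C_B\e^2 .
\]
Repeating Step 2 with $z$ in place of $u$ bounds the first two terms of \eqref{a2}. Next write $\eta\chi z=z_1+z_2$, where $z_1,z_2$ are forward functions on $\R^4$ with $\Box z_1=\eta\chi F$ and $\Box z_2=[\Box,\eta\chi]z$. For $|\mu|\le N_1$, apply \eqref{kss} to $Z^\mu z_1$ and \eqref{zz} to $\partial Z^\mu z_2$. This bounds the third term.
\end{proof}

\subsection{The Bootstrap Argument}

\begin{Lemma}\label{approx}
Let $\tau\in(0,\tau_*)$ and $\bar T=e^{\tau/\e^2}-1$. For small $\e$ we have $T_\e>\bar T$, and
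\begin{equation}\label{app}
\|(u-\e u_0-\chi v)(t)\|_{L^2}+\|Z^{\le4}\partial(u-\e u_0)(t)\|_{L^2}\le C_\tau\e^2,\qquad0\le t\le\bar T .
\end{equation}
\end{Lemma}

\begin{proof}
Let $1\le T\le\bar T$ and $T<T_\e$. Assume that $\|b\|_{L^2(0,T)}\le B$, where $B$ will be chosen below. Constants may depend on $\tau$, but they depend on $B$ only when this is indicated. Put $w=\eta\chi z-\chi v$. By Lemma \ref{res},
\begin{equation}\label{weq}
\Box w=G+\partial_tH+[\Box,\eta\chi]z+\eta\chi(F-Q)(Ju)+\eta\chi\big(Q(Ju)-Q(P)\big).
\end{equation}
We apply \eqref{zz} to $\Omega^{\le N_0}w$. The first three terms contribute at most $C_B\e^2$, by Lemma \ref{res}, \eqref{short} and \eqref{a2}.

For the other two terms put
\[
b_1(t)=\|\jb x^{-1/2}Z^{\le N_1}u(t)\|_{L^2}+\|\jb x^{-1/2}\Omega^{\le N_0}P(t)\|_{L^2(r\ge1)}.
\]
By \eqref{dy}, \eqref{a1}, \eqref{u0} and \eqref{v4},
\[
\|b_1\|_{L^2(0,T)}\le C_B\e(\log(2+\bar T))^{1/2}\le C_B .
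\]
Since $N_1\ge N_0+5$, we have $|Z^{\le N_0+2}u|\le C_B\e$. As $F-Q$ vanishes to third order,
\[
|\Omega^{\le N_0}(F-Q)(Ju)|\le C_B\e|Z^{\le N_0+2}u|^2.
\]
As in Step 4 above, the fourth term of \eqref{weq} contributes at most $C_B\e\|b_1\|_{L^2}M(T)\le C_B\e^2$.

The last term is a bilinear expression in $Ju+P$ and
\[
\eta\chi(Ju-P)=(w,\ \eta\chi\partial z,\ \eta\chi\partial\nabla z).
\]
Hence, by \eqref{a2},
\[
\int_0^\infty r^{-1/2}\big|\eta\chi(Q(Ju)-Q(P))\big|_{N_0}r^3dr\le Cb_1(t)\big(\|\Omega^{\le N_0}w(t)\|_{L^2}+C_B\e^2\big).
\]
Altogether, for $t\le T$,
\[
\|\Omega^{\le N_0}w\|_{X_t}^2\le C_B\e^4+C\int_0^tb_1(t')^2\|\Omega^{\le N_0}w\|_{X_{t'}}^2\,dt' .
\]
Gronwall's inequality gives
\begin{equation}\label{w}
\|\Omega^{\le N_0}w\|_{X_T}\le C_B\e^2 .
\end{equation}

Now $z=\chi v+w+(1-\eta\chi)z$, and $|Z^{\le N_0}z|\le C|\Omega^{\le N_0}z|+C|Z^{\le N_0-1}\partial z|$. So \eqref{u0}, \eqref{v4}, \eqref{a2} and \eqref{w} give
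\[
\|Z^{\le N_0}u\|_{X_T}\le C\e+C_B\e^2 .
\]
By \eqref{dy}, $\|b\|_{L^2(0,T)}\le B_0+C_B\e$, where $B_0$ does not depend on $B$. We choose $B=B_0+2$. For small $\e$, the assumed bound $B$ then improves to $B_0+1$. It holds at $T=1$ by \eqref{short}, so by continuity it holds for all $T\le\bar T$ with $T<T_\e$. By \eqref{a1} and the local theory, $T_\e>\bar T$. Estimate \eqref{app} follows from \eqref{a2} and \eqref{w}.
\end{proof}

If $A>A_0$, then \eqref{app} shows that $T_\e^A\ge\bar T$ for small $\e$. Since $\tau<\tau_*$ is arbitrary,
\begin{equation}\label{low}
\liminf_{\e\to0}\e^2\log T_\e\ge\liminf_{\e\to0}\e^2\log T_\e^A\ge\tau_* .
\end{equation}
This proves part (i) of Theorem \ref{main}, and the lower bounds in (ii) and (iii).

\section{Upper Bound of the Lifespan}

Under the hypothesis of (ii), scaling gives $Q\ge cu^2$. So $a>0$, and $\int m_0>0$ by \eqref{iso}. Thus $\tau_*<\infty$ by \eqref{taub}. In (iii) there is nothing more to prove if $\tau_*=\infty$. If $\tau_*<\infty$, then $a\ne0$. Replacing $u$ by $-u$ changes the signs of $a$ and $m$ and preserves $\tau_*$. We may therefore assume throughout this section that
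\[
a>0,\qquad\tau_*<\infty .
\]

\subsection{The Test Function}

Let $s_0>0$ and $h$ be as in Lemma \ref{prof}, and put
\[
s_1=\tfrac12(s_0+\tau_*),\qquad T_0=e^{s_0/\e^2},\qquad T_1=e^{s_1/\e^2}.
\]
Constants written $C_h$ may depend on $s_0$ and $h$, and constants written $C$ do not. The symbol $o(1)$ refers to $\e\to0$ with $s_0$ and $h$ fixed.

Set $\bar t=t+T_0$ and $\varrho=(\bar t^2-r^2)^{1/2}$. We work in the region $r\le t+R_0$, where $\bar t-r\ge T_0/2\ge1$ for small $\e$. For a function $y$ on $S^3$, let $\widetilde y$ be its harmonic extension to the unit ball. Define
\[
\Phi(t,x)=\frac{\widetilde h(\xi)}{\bar t+\varrho},\qquad\xi=\frac x{\bar t+\varrho}.
\]
This function is smooth for $r<\bar t$ and homogeneous of degree $-1$ in $(\bar t,x)$. If $\bar t=r\cosh\beta$, then $|\xi|=e^{-\beta}$ and $\Phi=r^{-1}e^{-\beta\Lambda}h$. On functions of $(\beta,\omega)$, the operator $\partial_t^2-\partial_r^2-r^{-1}\partial_r$ equals $-r^{-2}\partial_\beta^2$. Hence \eqref{polar} and $\partial_t\beta=1/\varrho$ give
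\begin{equation}\label{Phi}
\Box\Phi=0,\qquad\partial_t\Phi=-\frac{\widetilde{\Lambda h}(\xi)}{\varrho(\bar t+\varrho)}.
\end{equation}

Let $U$ be the harmonic function in $\D$ which vanishes on $\partial\K$ and tends to $1$ at infinity. If $\K=\emptyset$, take $U=1$. Then $0<U\le1$ in $\D$, $U\ge C^{-1}$ for $r\ge1$, and $|\nabla U|\le C\jb r^{-3}$. Our test function is
\[
\Psi(t,x)=U(x)\big[\chi\,\Phi(t,x)+(1-\chi)\,\Phi(t,0)\big].
\]

\begin{Lemma}\label{test}
For small $\e$, with integrals taken over $\D_{t+R_0}$,
\begin{gather}
\int\Psi\,dx\le C_h\bar t^{\,3},\qquad\int\frac{|\Box\Psi|^2}\Psi\,dx\le C_h\bar t^{\,-2},\label{t1}\\
\int\frac{|\partial_t\Psi|^2}\Psi\,dx\le\bar t\,\big(\log(\bar t/T_0)+C_h\big),\label{t2}\\
\int y^2\Psi\,dx\le C\bar t^{\,-1}\|Z^{\le2}y\|_{L^2}^2\quad\text{for every smooth }y.\label{t3}
\end{gather}
\end{Lemma}

\begin{proof}
Since $h>0$, we have $C_h^{-1}U/\bar t\le\Psi\le C_hU/\bar t$. This gives the first bound in \eqref{t1}.

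For $r\le2$ write $\Psi=U\Phi(t,0)+U\chi(\Phi-\Phi(t,0))$. By homogeneity, $\Phi-\Phi(t,0)$ and its derivatives are $O(\bar t^{-2})$ there. Since $\Delta U=0$ and $\chi=0$ for $r\le1$,
\[
|\Box\Psi|+|\partial_t\Psi|\le C_hU\bar t^{-2},\qquad r\le2.
\]
For $r\ge2$ we have $\Box\Psi=-2\nabla U\cdot\nabla\Phi$ and $|\nabla\Phi|\le C_h/(\bar t\varrho)\le C_h\bar t^{-3/2}$. So $|\Box\Psi|\le C_hU\jb r^{-3}\bar t^{-3/2}$ everywhere, and the second bound in \eqref{t1} follows.

The region $r\le2$ contributes at most $C_h\bar t^{-3}$ to \eqref{t2}. For $r\ge2$, \eqref{Phi} gives
\[
\frac{|\partial_t\Psi|^2}\Psi\le\frac{k(\xi)}{\varrho^2\,\bar t},\qquad k=\frac{(\widetilde{\Lambda h})^2}{\widetilde h}.
\]
The function $k$ is smooth on the closed unit ball, and $\int_{S^3}k\,d\omega=1$ by \eqref{h}. Also $1-|\xi|\le2\varrho/\bar t$. So this region contributes at most
\[
\int_0^{t+R_0}\Big(1+C_h\frac\varrho{\bar t}\Big)\frac{r^3dr}{\varrho^2\,\bar t}\le\bar t\int_0^{t+R_0}\Big(\frac1{\bar t-r}+\frac{C_h}\varrho\Big)dr\le\bar t\big(\log(\bar t/T_0)+C_h\big).
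\]

By the mean value property and $\int h\le1$, we have $\int_{S^3}\Psi(t,r\omega)\,d\omega\le1/\bar t$ for $r\ge1$, and $\Psi\le1/\bar t$ for $r\le1$. Sobolev's embedding on $S^3$ now gives \eqref{t3}.
\end{proof}

\begin{Lemma}\label{mass}
Let $I(t)=\int_\D u^2\Psi\,dx$ and $c_0=1/(5a^2)$. For small $\e$,
\[
\int_0^{T_1}I(t)\,dt\ge c_0 .
\]
\end{Lemma}

\begin{proof}
We use Lemma \ref{approx} with some $\tau\in(s_1,\tau_*)$. Let $T_0/\e\le t\le T_1$, and consider the shell $\Sigma_t=\{x:1/\e\le t-r\le T_0\}$. There $r\ge(1-\e)t$ and $\bar t\le(1+\e)t$. Hence $t\Psi=(1+o(1))h(\omega)$, uniformly in $t$ and $x$. By \eqref{app} and \eqref{u0}, $\|u-v\|_{L^2(\Sigma_t)}=o(\e)$. By \eqref{v2}, on $\Sigma_t$,
\[
r^{3/2}v=\frac{\e^2}{\sqrt{2(1+q)}}\Big(\phi\big(\e^2\log(1+q),\omega\big)+o(1)\Big).
\]
We take $s=\e^2\log(1+q)$ as variable, and then use \eqref{Ric} and \eqref{h}:
\begin{align*}
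\e^{-2}tI(t)&\ge\frac12\int_0^{s_0}\!\!\int_{S^3}\phi^2h\,d\omega\,ds-o(1)\\
&=\frac1a\int_{S^3}(m(s_0)-m_0)h\,d\omega-o(1)\ge\frac1{2a^2(\tau_*-s_0)}-o(1).
\end{align*}
Since $\e^2\int_{T_0/\e}^{T_1}dt/t\to(\tau_*-s_0)/2$, the integral of $I$ is at least $1/(4a^2)-o(1)$.
\end{proof}

\subsection{Completion of the Proof of Theorem \ref{main}}

Suppose that the upper bound in (ii) or (iii) fails. Then for every $s_2>\tau_*$ close enough to $\tau_*$ there is a sequence $\e\to0$ along which $T_\e$, respectively $T_\e^A$, exceeds $T_2=e^{s_2/\e^2}$. We work along this sequence.

Step 1. (Lower bound for the nonlinearity) For $0\le t\le T_2$ we have
\begin{equation}\label{sign}
F(Ju)\ge cu^2-\mathcal E .
\end{equation}
In case (ii) this holds with $\mathcal E=0$. In case (iii), the embeddings $H^3\subset L^\infty$ and $\dot H^1_0\subset L^4$, together with $\|u\|_{L^\infty}\le C(\|u\|_{L^4}+\|\nabla u\|_{L^\infty})$, give $|Ju|\le CA\e$. So for small $\e$, \eqref{sign} holds with $c=a/2$ and $\mathcal E=C|\partial^{\le1}\partial u|^2$. By \eqref{t3},
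\[
\int_0^{T_2}\!\!\int_\D\mathcal E\Psi\,dx\,dt\le CA^2\e^2\log\frac{T_2+T_0}{T_0}=CA^2(s_2-s_0)+o(1).
\]
Here $C$ does not depend on $s_0$, $s_2$ or $h$. We fix $s_2$ so close to $\tau_*$ that, in both cases, whenever $\tau_*-s_0\le s_2-\tau_*$ and $\e$ is small,
\begin{equation}\label{err}
\int_0^{T_2}\!\!\int_\D\mathcal E\Psi\,dx\,dt\le\frac{c\,c_0}8 .
\end{equation}

Step 2. (Testing the equation) Let $\theta(y)=1-\eta(y-1)$. For $T_1\le R\le T_2/2$ put
\[
\Theta(t)=\theta(t/R)^4,\qquad W(R)=\int_0^{2R}I\Theta\,dt,\qquad V(R)=\int_R^{2R}I\Theta\,dt .
\]
By Lemma \ref{mass}, $W(R)\ge c_0$. We multiply \eqref{P} by $\Psi\Theta$ and integrate by parts. No term arises on $\partial\K$, since $u=\Psi=0$ there. Thus
\[
\iint F\Psi\Theta=\e\int_\D(f\,\partial_t\Psi-g\,\Psi)\big|_{t=0}\,dx+\iint u\,\big(\Theta\,\Box\Psi+2\Theta'\partial_t\Psi+\Theta''\Psi\big).
\]
The term at $t=0$ is $o(1)$. By \eqref{t1},
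\[
\iint|u|\,|\Box\Psi|\,\Theta\le\frac c2W(R)+\frac{C_h}{T_0}.
\]
The functions $\Theta'$ and $\Theta''$ are supported in $[R,2R]$, where $\bar t\le3R$, and $R|\Theta'|+R^2|\Theta''|\le C\Theta^{1/2}$. By the Cauchy--Schwarz inequality, \eqref{t1} and \eqref{t2}, the last two terms are bounded by
\[
CV(R)^{1/2}\big(\log(R/T_0)+C_h\big)^{1/2}.
\]
Since $\log(R/T_0)\ge(s_1-s_0)/\e^2$, the constant $C_h$ can be absorbed for small $\e$. With \eqref{sign} and \eqref{err} we obtain
\[
\frac c2W(R)\le\frac{c\,c_0}8+o(1)+CV(R)^{1/2}\big(\log(R/T_0)\big)^{1/2}.
\]
As $W(R)\ge c_0$, it follows that for small $\e$
\begin{equation}\label{WV}
W(R)^2\le C_1V(R)\log(R/T_0),\qquad T_1\le R\le T_2/2,
\end{equation}
where $C_1$ does not depend on $s_0$, $h$ or $\e$.

Step 3. (A differential inequality) Following \cite{ISW}, define
\[
\mathcal Y(R)=\int_0^{2R}I(t)\int_{\max(1,t/R)}^2\theta(y)^4\,\frac{dy}y\,dt .
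\]
Then $R\mathcal Y'(R)=V(R)$. Since $\theta$ is nonincreasing, $\mathcal Y\le W$. By Lemma \ref{mass}, $\mathcal Y(T_1)\ge c_0c_1$, where $c_1=\int_1^2\theta^4dy/y>0$. Hence \eqref{WV} gives
\[
-\Big(\frac1{\mathcal Y}\Big)'\ge\frac1{C_1R\log(R/T_0)}.
\]
We integrate from $T_1$ to $T_2/2$ and let $\e\to0$. The result is
\[
\frac{C_1}{c_0c_1}\ge\log\frac{s_2-s_0}{s_1-s_0}\ge\log\frac{2(s_2-\tau_*)}{\tau_*-s_0}.
\]
The left side does not depend on $s_0$. By Lemma \ref{prof}, $s_0$ can be taken arbitrarily close to $\tau_*$, which is a contradiction. Together with \eqref{low}, this proves (ii) and (iii). \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Here $a=1$ and $m_0=\int\F^2dq$. The inequality follows from Theorem \ref{main}(ii), \eqref{taub} and \eqref{iso}. In the radial case $m_0$ is constant, and the two bounds in \eqref{taub} coincide.
\end{proof}

\begin{thebibliography}{99}\small
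\bibitem{BP} P. Baras and M. Pierre, Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985).
\bibitem{DHY} B. Ding, F. Hou and H. Yin, The sharp lifespan of small data smooth solutions to 2-D quadratic quasilinear wave equations in exterior domains, arXiv:2606.13996.
\bibitem{DMSZ} Y. Du, J. Metcalfe, C. D. Sogge and Y. Zhou, Concerning the Strauss conjecture and almost global existence for nonlinear Dirichlet-wave equations in 4-dimensions, Comm. Partial Differential Equations 33 (2008).
\bibitem{HM} J. Helms and J. Metcalfe, Almost global existence for 4-dimensional quasilinear wave equations in exterior domains, Differential Integral Equations 27 (2014); arXiv:1402.4873.
\bibitem{H91} L. H\"ormander, On the fully nonlinear Cauchy problem with small data II, in: Microlocal Analysis and Nonlinear Waves, IMA Vol. Math. Appl. 30, Springer, 1991.
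\bibitem{H97} L. H\"ormander, Lectures on Nonlinear Hyperbolic Differential Equations, Springer, 1997.
\bibitem{ISW} M. Ikeda, M. Sobajima and K. Wakasa, Test function method for blow-up phenomena of semilinear wave equations and their weakly coupled systems, arXiv:1807.03937.
\bibitem{J} F. John, Existence for large times of strict solutions of nonlinear wave equations in three space dimensions for small initial data, Comm. Pure Appl. Math. 40 (1987).
\bibitem{KK} S. Katayama and H. Kubo, Lower bound of the lifespan of solutions to semilinear wave equations in an exterior domain, arXiv:1009.1188.
\bibitem{KSS} M. Keel, H. F. Smith and C. D. Sogge, Almost global existence for some semilinear wave equations, J. Anal. Math. 87 (2002).
\bibitem{KSS2} M. Keel, H. F. Smith and C. D. Sogge, Global existence for a quasilinear wave equation outside of star-shaped domains, J. Funct. Anal. 189 (2002).
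\bibitem{LZ} T.-T. Li and Y. Zhou, A note on the life-span of classical solutions to nonlinear wave equations in four space dimensions, Indiana Univ. Math. J. 44 (1995).
\bibitem{Lieb} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, Ann. of Math. 118 (1983).
\bibitem{L} H. Lindblad, Blow-up for solutions of $\Box u=|u|^p$ with small initial data, Comm. Partial Differential Equations 15 (1990).
\bibitem{LSch} H. Lindblad and V. Schlue, Scattering for wave equations with sources close to the light cone and prescribed radiation fields, preprint, 2023.
\bibitem{LS} H. Lindblad and C. D. Sogge, Long-time existence for small amplitude semilinear wave equations, Amer. J. Math. 118 (1996).
\bibitem{Me} R. B. Melrose, Singularities and energy decay in acoustical scattering, Duke Math. J. 46 (1979).
\bibitem{MM} J. Metcalfe and K. Morgan, Global existence for systems of quasilinear wave equations in $(1+4)$-dimensions, arXiv:1812.11956.
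\bibitem{MS05} J. Metcalfe and C. D. Sogge, Hyperbolic trapped rays and global existence of quasilinear wave equations, Invent. Math. 159 (2005).
\bibitem{MS06} J. Metcalfe and C. D. Sogge, Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods, SIAM J. Math. Anal. 38 (2006).
\bibitem{MS10} J. Metcalfe and C. D. Sogge, Global existence for high dimensional quasilinear wave equations exterior to star-shaped obstacles, arXiv:0910.0433.
\bibitem{R} J. Ralston, Note on the decay of acoustic waves, Duke Math. J. 46 (1979).
\bibitem{SS} H. F. Smith and C. D. Sogge, Global Strichartz estimates for nontrapping perturbations of the Laplacian, Comm. Partial Differential Equations 25 (2000).
\bibitem{SW} M. Sobajima and K. Wakasa, Finite time blowup of solutions to semilinear wave equation in an exterior domain, arXiv:1812.09182.
\bibitem{TW} H. Takamura and K. Wakasa, The sharp upper bound of the lifespan of solutions to critical semilinear wave equations in high dimensions, J. Differential Equations 251 (2011).
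\bibitem{W} C. Wang, Long time existence for semilinear wave equations on asymptotically flat space-times, arXiv:1504.05652.
\bibitem{ZZ} D. Zha and Y. Zhou, Lifespan of classical solutions to quasilinear wave equations outside of a star-shaped obstacle in four space dimensions, J. Math. Pures Appl. 103 (2015); arXiv:1503.02113.
\bibitem{ZH11} Y. Zhou and W. Han, Blow up of solutions to semilinear wave equations with variable coefficients and boundary, arXiv:1003.1824.
\bibitem{ZH14} Y. Zhou and W. Han, Life-span of solutions to critical semilinear wave equations, Comm. Partial Differential Equations 39 (2014).
\end{thebibliography}

\end{document}
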